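\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mm}{\mathcal M}
\newcommand{\Schr}{Schr\"odinger }
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of dynamical delocalization]{A short proof of dynamical
delocalization for Schr\"odinger operators with $\delta$-interactions in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hislop, Kirsch, and Krishna proved that the Laplacian on $\R^3$ with random
$\delta$-interactions on $\Z^3$, which is dynamically localized at low energies, is
dynamically delocalized in every energy interval above $\pi^2$: time-averaged moments
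of order $q>3$ grow at least linearly. We give a short proof of their delocalization
theorem, based on Duhamel's formula and the Cauchy--Schwarz inequality. It needs no
Combes--Thomas estimate, nor any other bound on the interacting Green's function. It
also gives the stronger lower bound $t^{q-1}$, for all $q>1$, without time averaging,
and uniformly in the coupling constants. In particular, the spreading is at least
diffusive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Transport at energies above $\pi^2$}

In a recent paper \cite{hkk4}, Hislop, Kirsch, and Krishna showed that random
$\delta$-interactions placed on $\Z^3$ cannot stop the spreading of wave packets at
energies above $\pi^2$. Combined with their earlier localization theorem \cite{hkk1},
this gives an ergodic three-dimensional model with both a localized and a delocalized
regime. The purpose of the present paper is to simplify the proof of delocalization.

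For a self-adjoint operator $H$ on $L^2(\R^3)$, a state $\psi$, and $q>0$, we consider
the moments and their time averages
\begin{equation}\label{eq:moments}
 m_{\psi,q}(t):=\|\langle x\rangle^{q/2}e^{-itH}\psi\|^2,\qquad
 \mm_{\psi,q}(T):=\frac1T\int_0^\infty e^{-t/T}\,m_{\psi,q}(t)\,dt ,
\end{equation}
where $\langle x\rangle=(1+|x|^2)^{1/2}$. Both take values in $[0,\infty]$.
\textbf{Dynamical localization} refers to boundedness of these quantities in time, and
\textbf{dynamical delocalization} to its failure for some $q$.

Earlier examples of delocalization in the presence of disorder include the random
polymer models of Jitomirskaya, Schulz-Baldes, and Stolz \cite{JSS}, the random
Kronig--Penney model studied by Drabkin, Kirsch, and Schulz-Baldes \cite{DKSB}, and the
random Landau Hamiltonians of Germinet, Klein, and Schenker \cite{GKS}. Recently, Nakano
and Xia \cite{NX} found the exact transport exponents of a one-dimensional mosaic
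model. In all of these, the transport comes from special energies. In the model of
\cite{hkk4}, it comes from the solutions $\sin(\pi x_1)\,w(x_2,x_3)$ of the free
eigenvalue equation. These vanish on $\Z^3$, and they exist at every energy above
$\pi^2$.

The proof in \cite{hkk4}, the only earlier one we know, works with resolvents and with
such solutions at a fixed energy. The function $w$ is then not square integrable, and
cutting off the solution leaves an error that is bounded in $L^2$ but not small. To
remove this error, the authors develop a Combes--Thomas estimate for infinitely many
point interactions, which is the main technical part of their paper.

We use instead a solution $w_t\in L^2(\R^2)$ of the \emph{time-dependent} free
equation. Only the variable $x_1$ must now be cut off, and a cutoff at distance $L$
produces an error of norm $O(L^{-1/2})$. Unitarity alone disposes of this error. It
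follows that the overlap of a wave packet with $\sin(\pi x_1)\,w_t$ is conserved. Since
$w_t$ escapes to infinity, part of the wave packet has to follow it.

\subsection{The $\delta$-interaction model}

Given real coupling constants $\omega=(\omega_j)_{j\in\Z^3}$, the formal operator
\[
 H_\omega=-\Delta+\sum_{j\in\Z^3}\omega_j\,\delta(x-j)
\]
is defined through its resolvent. For nonreal $z$, take $\operatorname{Im}\sqrt z>0$,
and let $R_0(z)=(-\Delta-z)^{-1}$, with kernel
$G_0(x,x';z)=e^{i\sqrt z|x-x'|}/(4\pi|x-x'|)$. On $\Lambda=\{j:\omega_j\neq0\}$, let
$\Gamma(z,\omega)$ be the matrix with diagonal entries $1/\omega_j-i\sqrt z/(4\pi)$ and
off-diagonal entries $-G_0(i,j;z)$. By \cite[Theorem III.1.1.1]{aghh}, there is a
self-adjoint operator $H_\omega$ such that, for $\operatorname{Im}\sqrt z$ large enough
and all $v\in L^2(\R^3)$,
\begin{equation}\label{eq:resolvent}
 (H_\omega-z)^{-1}v=R_0(z)v+\sum_{i,j\in\Lambda}G_0(\cdot,i;z)\,
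 [\Gamma(z,\omega)^{-1}]_{ij}\,\big(R_0(z)v\big)(j).
\end{equation}
This is the definition of the model. We need it for a single value of $z$. We write
$P_\omega(I)$ for the spectral projections of $H_\omega$, and take $H=H_\omega$ in
\eqref{eq:moments}.

\subsection{Statement of the main results}

The random model of \cite{hkk4} is specified as follows.

\medskip
\noindent\textbf{Assumption 1}: \emph{The $\omega_j$ are independent and identically
distributed. Their law has a bounded density supported in $[-b,-a]\cup[a',b']$, where
$0<a<b<\infty$ and $0<a'<b'<\infty$.}
\medskip

Let $\Sigma$ be the almost sure spectrum. We first recall the localization theorem. It
is not proved in \cite{hkk4} but quoted from \cite{hkk1}, and we quote it in the same
way. It plays no part in the proof of delocalization.

\begin{thm}[{\cite[Theorem 1.2]{hkk1}; see also \cite[Theorem 1.2]{hkk4},
\cite[Section 1]{hkk2}}]\label{thm:loc}
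Under Assumption 1, there is $E_1>0$ such that $\Sigma\cap(-\infty,-E_1]$ is nonempty
and almost surely pure point, with exponentially decaying eigenfunctions. For every
interval $I$ in this set, $q\in\N$, and compactly supported $\psi\in L^2(\R^3)$, almost
surely $\sup_{t>0}m_{P_\omega(I)\psi,q}(t)<\infty$.
\end{thm}

The main theorem of \cite{hkk4} is the following.

\begin{thm}[{\cite[Theorem 1.3]{hkk4}}]\label{thm:hkk}
Suppose that Assumption 1 holds.
\begin{enumerate}
\item Dynamical delocalization: Let $I\subset(\pi^2,\infty)$ be a bounded interval of
positive length. There are $f_I\in L^2(\R^3)$ and constants $C(q,I)>0$ such that,
almost surely, $P_\omega(I)f_I\neq0$ and
\[
 \mm_{P_\omega(I)f_I,q}(T)\geq C(q,I)\,T\qquad\text{for all }q>3,\ T>0 .
\]
\item Dynamical localization: There is a nonempty interval $I\subset\Sigma$ in the
localized regime such that, for every $q>0$ and compactly supported
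$\psi\in L^2(\R^3)$, almost surely $\sup_{T>0}\mm_{P_\omega(I)\psi,q}(T)<\infty$.
\end{enumerate}
\end{thm}

Part 2 restates Theorem \ref{thm:loc}. We obtain part 1 from the following stronger,
deterministic result. From now on we write $x=(x_1,y)\in\R\times\R^2$.

\begin{thm}\label{thm:main}
Let $f\in L^2(\R^3)$ have compact support, and suppose that
\begin{equation}\label{eq:g}
 g(y):=\int_\R\sin(\pi x_1)\,f(x_1,y)\,dx_1
\end{equation}
is not zero in $L^2(\R^2)$. Let $I\subset(\pi^2,\infty)$ be an interval of positive
length, and let $q>1$. There is $c=c(f,I,q)>0$ such that, for every configuration
$\omega$ and every bounded Borel function $\Phi:\R\to\R$ equal to $1$ on $I$, the state
$\psi=\Phi(H_\omega)f$ satisfies
\begin{equation}\label{eq:main}
 m_{\psi,q}(t)\geq c\,(1+t)^{q-1}\qquad\text{for all }t\geq0 .
\end{equation}
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}
\item For $q=2$, \eqref{eq:main} says that the mean square displacement grows at least
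linearly. One function $f$ serves for all intervals $I$.

\item Besides $\Phi=\mathbf 1_I$, the theorem allows $\Phi\equiv1$ and smooth energy
cutoffs. This is useful because a sharp cutoff can make the moments infinite from the
start. For $\omega=0$, for example, the Fourier transform of $P_0(I)f$ typically jumps
across a sphere.

\item The proof applies unchanged with $y\in\R$, and in two dimensions the resolvent
again has the form \eqref{eq:resolvent}, with other $G_0$ and $\Gamma$
\cite[Chapter III.4]{aghh}. So Theorem \ref{thm:main} also holds for
$\delta$-interactions on $\Z^2\subset\R^2$. Delocalization in that case was anticipated
in \cite[Remarks 1.4]{hkk4}.

\item In \cite{hkk4}, the localization statements are written for all $\psi\in L^2$. We
have kept the compact support hypothesis found in \cite{hkk2}, because some decay is
necessary. Indeed, let $\varphi_1,\varphi_2,\dots$ be orthonormal eigenfunctions with
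eigenvalues in a bounded interval $I$. By \eqref{eq:resolvent}, the operator
$\mathbf 1_K(H_\omega-z)^{-1}$ is compact for bounded $K$. Hence $\varphi_n\to0$ in
$L^2_{\rm loc}$, and $\mm_{\varphi_n,q}(1)\to\infty$. The uniform boundedness principle
then gives $\psi\in L^2$ with $\mm_{P_\omega(I)\psi,q}(1)=\infty$.
\end{enumerate}
\end{remarks}

Several ideas below come from earlier work. The factor $\sin(\pi x_1)$, its smooth
truncation, and the weighted Cauchy--Schwarz inequality against an extended solution
all appear in \cite{hkk4}, which builds on \cite{hkk3}. Solutions vanishing on the
support of the disorder were used for trimmed Anderson models by Elgart and Sodin
\cite{ES}, and by Kirsch and Krishna \cite{KK}, who obtained absolutely continuous
spectrum in lattice wave guides from them. The link between the size of solutions and
transport was studied by Kiselev and Last \cite{KL}. Our two estimates use standard
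tools of scattering theory, namely Cook's method and nonstationary phase
\cite[Section XI.3]{RS3}. What we add is the intertwining relation of Lemma
\ref{lem:intertwine} and its use in place of the resolvent analysis.

\section{The ingredients in the proof: Comparison with a free evolution}

We collect three lemmas. Section \ref{sec:domain} concerns functions that vanish on the
lattice, section \ref{sec:intertwine} compares $H_\omega$ with the operator
\[
 h:=\pi^2-\Delta_y\quad\text{on }L^2(\R^2),
\]
and section \ref{sec:free} concerns $h$ alone. Inner products are linear in the second
argument, and $\widehat w$ is the unitary Fourier transform of $w$.

\subsection{Functions vanishing on the lattice}\label{sec:domain}

The next fact is well known \cite[Theorem III.1.1.2]{aghh}. It is the only property of
$H_\omega$, apart from self-adjointness, that we use.

\begin{lemma}\label{lem:domain}
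If $u$ is a Schwartz function on $\R^3$ that vanishes on $\Z^3$, then $u\in D(H_\omega)$
and $H_\omega u=-\Delta u$.
\end{lemma}

\begin{proof}
Take $v=(-\Delta-z)u$ in \eqref{eq:resolvent}. Then $R_0(z)v=u$ vanishes at every $j$,
so $(H_\omega-z)^{-1}v=u$.
\end{proof}

\subsection{An intertwining relation}\label{sec:intertwine}

Fix $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. For
$L\geq1$, define a bounded operator $J_L:L^2(\R^2)\to L^2(\R^3)$ by
\[
 (J_Lw)(x_1,y):=s_L(x_1)\,w(y),\qquad s_L(x_1):=\chi(x_1/L)\sin(\pi x_1).
\]

\begin{lemma}\label{lem:intertwine}
For every $F\in C_c^\infty(\R)$,
\[
 \lim_{L\to\infty}\|F(H_\omega)J_L-J_LF(h)\|=0 .
\]
\end{lemma}

\begin{proof}
Let $w$ be a Schwartz function on $\R^2$. Then $J_Lw$ is a Schwartz function vanishing
on $\Z^3$, and Lemma \ref{lem:domain} gives
\[
 (H_\omega J_L-J_Lh)w=r_L(x_1)\,w(y),
\]
where
\[
 r_L:=-s_L''-\pi^2s_L
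 =-\frac{2\pi}{L}\chi'\Big(\frac{x_1}{L}\Big)\cos(\pi x_1)
  -\frac1{L^2}\chi''\Big(\frac{x_1}{L}\Big)\sin(\pi x_1).
\]
In particular $\|r_L\|_{L^2(\R)}\leq CL^{-1/2}$. The group $e^{-i\tau h}$ preserves the
Schwartz space, so
\[
 \frac{d}{d\tau}\,e^{i\tau H_\omega}J_Le^{-i\tau h}w
 =i\,e^{i\tau H_\omega}(H_\omega J_L-J_Lh)\,e^{-i\tau h}w ,
\]
and this vector has norm $\|r_L\|\,\|w\|$. Integration in $\tau$ and density of the
Schwartz functions yield
\[
 \|e^{-i\tau H_\omega}J_L-J_Le^{-i\tau h}\|\leq C|\tau|\,L^{-1/2},\qquad\tau\in\R .
\]
Finally, $F(\lambda)=\int e^{-i\tau\lambda}\rho(\tau)\,d\tau$ for a Schwartz function
$\rho$. The norm in the lemma is therefore at most
$CL^{-1/2}\int|\tau\rho(\tau)|\,d\tau$.
\end{proof}

\subsection{Escape of free waves}\label{sec:free}

\begin{lemma}\label{lem:free}
Let $\widehat w\in C_c^\infty(\R^2\setminus\{0\})$ and $w_t=e^{-ith}w$. For each $q>1$
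there is $C=C(w,q)$ such that
\begin{equation}\label{eq:free}
 \int_{\R^3}\langle x\rangle^{-q}\,|w_t(y)|^2\,dx\leq C\,(1+t)^{1-q},\qquad t\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $x_1=\langle y\rangle s$ turns the left side into
\[
 \int_\R\langle s\rangle^{-q}\,ds\;\int_{\R^2}\langle y\rangle^{1-q}\,|w_t(y)|^2\,dy .
\]
The first factor is finite. The second is at most $\|w\|^2$, so we may assume $t\geq1$.
Choose $\nu>0$ with $|k|\geq\nu$ on $\supp\widehat w$. The region $|y|\geq\nu t$
contributes at most $(\nu t)^{1-q}\|w\|^2$ to the second factor. For $|y|<\nu t$, write
\[
 |w_t(y)|=\frac1{2\pi}\Big|\int e^{it\theta(k)}\,\widehat w(k)\,dk\Big|,\qquad
 \theta(k)=k\cdot y/t-|k|^2 .
\]
On $\supp\widehat w$ we have $|\nabla\theta|=|y/t-2k|\geq\nu$, and each derivative of
$\theta$ is bounded uniformly in $y$ and $t$. Integrating by parts $N$ times gives
$|w_t(y)|\leq C_Nt^{-N}$. This region thus contributes $O(t^{2-2N})$, and we take
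$2N\geq q+1$.
\end{proof}

For Theorem \ref{thm:hkk} alone, even less is needed. When $q>3$, the weight
$\langle x\rangle^{-q}$ is integrable, and the explicit kernel of $e^{-ith}$ gives
$\|w_t\|_\infty\leq\|w\|_1/(4\pi t)$. This already bounds the left side of
\eqref{eq:free} by $C(1+t)^{-2}$.

\section{Proof of the main theorem: A conserved overlap}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. \emph{The test wave.} Choose $\eta\in C_c^\infty(\R)$ with $\eta\geq0$,
$\eta\not\equiv0$, and $\supp\eta\subset I$. With $g$ as in \eqref{eq:g}, put
\[
 w:=\eta(h)g,\qquad w_t:=e^{-ith}w,\qquad\kappa:=\langle g,w\rangle .
\]
None of these depends on $\omega$ or $\Phi$. Since $g\neq0$ has compact support,
$\widehat g$ is real analytic and does not vanish identically on any nonempty open set.
Since $\supp\eta\subset(\pi^2,\infty)$, it follows that
$\widehat w(k)=\eta(\pi^2+|k|^2)\,\widehat g(k)$ belongs to
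$C_c^\infty(\R^2\setminus\{0\})$, and that
\[
 \kappa=\int_{\R^2}\eta(\pi^2+|k|^2)\,|\widehat g(k)|^2\,dk>0 .
\]
By \eqref{eq:g}, we have $\langle f,J_Lw\rangle=\kappa$ as soon as
$\supp f\subset\{|x_1|\leq L\}$.

\medskip\noindent
2. \emph{The overlap is conserved.} Fix $t\geq0$ and let
$\psi_t=e^{-itH_\omega}\Phi(H_\omega)f$. We apply Lemma \ref{lem:intertwine} twice,
first with $F(\lambda)=e^{-it\lambda}\eta(\lambda)$ and then with $F=\eta$. In between,
we use unitarity and $\Phi\eta=\eta$. As $L\to\infty$,
\begin{align*}
 \langle\psi_t,J_Lw_t\rangle
 &=\langle\psi_t,\,e^{-itH_\omega}\eta(H_\omega)J_Lg\rangle+o(1)\\
 &=\langle f,\,\eta(H_\omega)J_Lg\rangle+o(1)\\
 &=\langle f,J_Lw\rangle+o(1)=\kappa+o(1).
\end{align*}

\noindent
3. \emph{The lower bound.} We may assume $m_{\psi,q}(t)<\infty$. Since $|s_L|\leq1$,
the Cauchy--Schwarz inequality and Lemma \ref{lem:free} give, for every $L$,
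\[
 |\langle\psi_t,J_Lw_t\rangle|^2
 \leq m_{\psi,q}(t)\int_{\R^3}\langle x\rangle^{-q}|w_t(y)|^2\,dx
 \leq C\,(1+t)^{1-q}\,m_{\psi,q}(t).
\]
Letting $L\to\infty$ proves \eqref{eq:main} with $c=\kappa^2/C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hkk}}

As in \cite{hkk4}, let $f_I$ be the indicator function of a ball centered at
$(\frac12,0,0)$. Any radius in $(0,\frac12)$ will do. Since $\sin(\pi x_1)>0$ on this
ball, $g\neq0$. Apply Theorem \ref{thm:main} with $\Phi=\mathbf 1_I$, so that
$\psi=P_\omega(I)f_I$. The case $t=0$ of \eqref{eq:main} shows that $\psi\neq0$. For
all $q\geq2$ and $T>0$,
\[
 \mm_{\psi,q}(T)\geq\frac cT\int_T^\infty e^{-t/T}(1+t)^{q-1}\,dt
 \geq\frac ce\,(1+T)^{q-1}\geq\frac ce\,T .
\]
This proves part 1, for every $\omega$. Part 2 follows from Theorem \ref{thm:loc},
because $\mm_{\psi,q}(T)\leq\sup_{t>0}m_{\psi,\lceil q\rceil}(t)$ for any state $\psi$.
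\qed

\end{document}
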